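\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\qed}{\begin{flushright}{\bf Q.E.D.}\end{flushright}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Thompson's conjecture for the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the space of K\"ahler potentials on a compact K\"ahler manifold, the length of a geodesic
segment is a probability measure on the line. We determine the side lengths of polygons in this
space. Up to closure they are those of polygons in a tangent space, that is, the distributions of
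functions whose sum is zero. The resulting triangle inequalities imply all of Horn's inequalities
and are strictly stronger.
\end{abstract}

\section{Introduction}
\label{sec_intro}

A geodesic segment in a symmetric space $G/K$ of non-compact type has a length with values in a
Weyl chamber. Thompson's conjecture says that closed polygons in $G/K$ have the same side lengths
as closed polygons in the tangent space. It is a theorem of Klyachko \cite{klyachko} for
$GL(n,\C)$, of Alekseev, Meinrenken, and Woodward \cite{amw} for quasi-split groups, and of
Kapovich, Leeb, and Millson \cite{klm} and Evens and Lu \cite{evens-lu} in general. For $GL(n,\C)$,
the side lengths of triangles are therefore described by Horn's inequalities.

Mabuchi \cite{mabuchi}, Semmes \cite{semmes}, and Donaldson \cite{donaldson} found that the space
$\cH$ of K\"ahler potentials on a compact K\"ahler manifold is an infinite dimensional symmetric
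space of the same kind. The length of a segment is now a probability measure on $\R$, introduced by
Berndtsson \cite{berndtsson}, and Horn's problem for $\cH$ is to decide which triples of measures
are the side lengths of a triangle. Necessary conditions have been found one at a time. Chen
\cite{chen} proved the triangle inequality for the $L^2$ length, and Darvas proved it for convex
weights in \cite{darvas:finite} and for concave weights in \cite{darvas:low}. Darvas, Lu, and
Rubinstein \cite{dlr} obtained an analogue of Lidskii's inequality, and Lempert \cite{lempert}
treated all invariant convex Lagrangians. For integral K\"ahler classes, Horn's inequalities can be
deduced from \cite{berndtsson} and \cite{klyachko}. As far as we know, the complete set of
conditions has not been determined for any manifold.

In this note we determine it for every compact K\"ahler manifold, by proving Thompson's conjecture
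for $\cH$ and for its real forms. It follows from a more precise result, Theorem \ref{thm_main},
which attaches to any three potentials a canonical probability measure on the plane whose three
projections are the three side lengths, and from an approximate converse, Theorem
\ref{thm_converse}.

Our statement is an analogue of the theorem in \cite{evens-lu}, whose proof builds on \cite{amw}.
The idea there is to linearize
the polygons themselves, without knowing the inequalities in advance. The problem is placed in a
smooth family of symplectic forms that differ by exact forms, the linear problem appears as a
scaling limit, and real forms are handled as fixed point sets of involutions. We treat real forms
in the same way. We do not integrate a Moser vector field, and we do not obtain a diffeomorphism
of polygon spaces. We use a conservation law that also underlies Moser's argument: adding an exact form
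to a symplectic form does not change the volume. The key step is to apply this to an exact form
that is not of type $(1,1)$. This shows that a certain distribution on the plane, which always has
the required projections, is positive.

Section \ref{sec_conjecture} contains the two theorems and their consequences. The facts that we
need from pluripotential theory are collected in Section \ref{sec_rooftop}. Theorems
\ref{thm_main} and \ref{thm_converse} are proved in Sections \ref{sec_proof} and
\ref{sec_converse}. We use a variant of an approximation theorem of Berman, and its proof is
included in Section \ref{sec_appendix}, the Appendix.

\section{Thompson's conjecture for K\"ahler potentials}
\label{sec_conjecture}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n\geq 1$, with
$\int_X\omega^n=1$. Put $d^c=\frac{\ii}{2}(\bar\partial-\partial)$, so that
$dd^c=\ii\,\partial\bar\partial$. Write $\omega_\varphi=\omega+dd^c\varphi$, and let
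\[
\cH=\{\varphi\in C^\infty(X,\R):\ \omega_\varphi>0\}.
\]
By a theorem of Chen \cite{chen}, any $\varphi,\varphi'\in\cH$ are joined by a unique weak geodesic
$(\varphi_s)_{0\leq s\leq 1}$. This means that $\Phi(x,z)=\varphi_{{\rm Re}\,z}(x)$ satisfies
$\omega+dd^c\Phi\geq 0$ and $(\omega+dd^c\Phi)^{n+1}=0$ on $X\times\{0<{\rm Re}\,z<1\}$, with
boundary values $\varphi$ and $\varphi'$. The function $\Phi$ is $C^1$ up to the boundary and is
convex in $s$. The {\it length} of the segment is the compactly supported probability measure
\begin{equation}
\label{eq_length}
\mu(\varphi,\varphi')=(\dot\varphi_0)_*\,\omega_\varphi^n
\end{equation}
on $\R$, where $\dot\varphi_0$ is the derivative at $s=0$. The {\it side lengths} of the closed
$l$--gon with vertices $\varphi_1,\ldots,\varphi_l$ are the measures
$\mu(\varphi_j,\varphi_{j+1})$, where $\varphi_{l+1}=\varphi_1$.

The tangent space of $\cH$ at $0$ is $C^\infty(X,\R)$, and the role of $K$ is played by the group
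of Hamiltonian diffeomorphisms of $(X,\omega)$. The length of a tangent vector $\xi$, or of any
measurable function, is its distribution $\xi_*\omega^n$. A closed $l$--gon in the tangent space
is an $l$--tuple of functions with sum zero.

Real forms arise from anti-holomorphic involutions $\sigma$ of $X$ with $\sigma^*\omega=-\omega$.
Such an involution acts on $\cH$, and we denote its fixed point set by $\cH^\sigma$. By
uniqueness, the geodesic joining two points of $\cH^\sigma$ is $\sigma$--invariant.

\begin{nota}
{\em
For continuous functions $f_0,\ldots,f_m$ on $X$, the {\it rooftop envelope} $P(f_0,\ldots,f_m)$
is the largest $\omega$--plurisubharmonic function that lies below every $f_j$. The {\it
Monge--Amp\`ere energy} of a bounded $\omega$--plurisubharmonic function $v$ is
\[
E(v)=\frac{1}{n+1}\sum_{k=0}^n\int_X v\,\omega_v^k\wedge\omega^{n-k}.
\]
}
\end{nota}

Our main results are the following two theorems.

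\begin{thm}
\label{thm_main}
Let $\varphi_0,\varphi_1,\varphi_2\in\cH$. There is a unique compactly supported probability
measure $\nu$ on $\R^2=\{(x_1,x_2)\}$ such that, with $x_0=0$,
\begin{equation}
\label{eq_main}
E\big(P(\varphi_0-t_0,\,\varphi_1-t_1,\,\varphi_2-t_2)\big)
=E(\varphi_0)+\int\min_{0\leq j\leq 2}(x_j-t_j)\,d\nu
\end{equation}
for all $(t_0,t_1,t_2)\in\R^3$. Moreover, $\mu(\varphi_i,\varphi_j)=(x_j-x_i)_*\nu$ for all
$i\neq j$.
\end{thm}

\begin{thm}
\label{thm_converse}
Let $\nu$ be a compactly supported probability measure on $\R^l$. There is a sequence of
$l$--tuples $(\varphi_1,\ldots,\varphi_l)\in\cH^l$ along which $\mu(\varphi_i,\varphi_j)$ converges
weakly to $(x_j-x_i)_*\nu$ for all $i,j$. If a real form is given, the potentials can be taken in
$\cH^\sigma$.
\end{thm}

Together they give Thompson's conjecture for $\cH$.

\begin{cor}[Thompson's conjecture]
\label{cor_thompson}
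Let $l\geq 3$, and let $\mu_1,\ldots,\mu_l$ be probability measures on an interval $[-R,R]$. The
following are equivalent:

1) $(\mu_1,\ldots,\mu_l)$ is a weak limit of side lengths of closed $l$--gons in $\cH$;

2) there are $\xi_1,\ldots,\xi_l\in L^\infty(X)$ with $(\xi_j)_*\omega^n=\mu_j$ and
$\xi_1+\cdots+\xi_l=0$;

3) $\sum_j\int f_j\,d\mu_j\geq 0$ for all continuous $f_1,\ldots,f_l$ on $[-R,R]$ such that
$\sum_jf_j(a_j)\geq 0$ whenever $\sum_ja_j=0$.

\noindent
The same holds for any real form, with $\cH^\sigma$ in 1) and $\sigma$--invariant functions in 2).
\end{cor}

\noindent
{\bf Proof.} Both $X$ and $X/\sigma$, with the measure $\omega^n$, are standard probability spaces
without atoms, so every probability measure on $\R^l$ is the distribution of a measurable map
defined on them. Thus both versions of 2) say that the $\mu_j$ are the marginals of a probability
measure on the hyperplane $\sum_ja_j=0$.

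Let $\varphi_1,\ldots,\varphi_l\in\cH$. We construct random variables $y_1=0,y_2,\ldots,y_l$ such
that $y_k$ has law $\mu(\varphi_1,\varphi_k)$ and $y_k-y_{k-1}$ has law
$\mu(\varphi_{k-1},\varphi_k)$. Take any $y_2$ with the required law. Given $y_2,\ldots,y_k$, apply
Theorem \ref{thm_main} to $(\varphi_1,\varphi_k,\varphi_{k+1})$. The first marginal of $\nu$ is the
law of $y_k$, and we choose $y_{k+1}$ according to the conditional law of $x_2$ given $x_1=y_k$.
At the last step $-y_l$ has law $\mu(\varphi_l,\varphi_1)$. So the side lengths of the polygon are
the marginals of the joint law of $(y_2-y_1,\ldots,y_l-y_{l-1},-y_l)$, which lives on the
hyperplane. This property passes to weak limits, because measures with tight marginals are tight.
Hence 1) implies 2). For the converse, apply Theorem \ref{thm_converse} to the distribution of
$(0,\xi_1,\xi_1+\xi_2,\ldots,\xi_1+\cdots+\xi_{l-1})$.

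Clearly 2) implies 3). Let $Z=\{a\in[-R,R]^l:\sum_ja_j=0\}$. The $l$--tuples of marginals of
probability measures on $Z$ form a weakly compact convex set. If $(\mu_j)$ lies outside it, the
Hahn--Banach theorem gives continuous $f_j$ and a constant $c$ with
$\sum_j\int f_j\,d\mu_j<c\leq\sum_jf_j(a_j)$ on $Z$. Replacing $f_1$ by $f_1-c$, we see that 3)
fails.
\qed

The equivalence of 2) and 3) is a standard duality, see \cite{strassen}, and condition 2) is known
in probability as joint mixability \cite{wang}. The side lengths of every polygon in $\cH$ satisfy
2) exactly. The limit in 1) cannot be omitted: since $\dot\varphi_0$ is continuous, the support of
$\mu(\varphi,\varphi')$ is always an interval.

\begin{rem}
\label{rem_weights}
{\em
For a continuous function $w$ on $\R$, put $d_w(\varphi,\varphi')=\int w\,d\mu(\varphi,\varphi')$.
Then $d_w$ satisfies the triangle inequality on $\cH$ if and only if $w(a+b)\leq w(a)+w(b)$ for all
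$a,b$. Sufficiency follows by integrating this inequality against $\nu$. Necessity follows from
$\mu(\varphi,\varphi+a)=\delta_a$. The case where $w$ is an even weight, concave on $[0,\infty)$,
is the triangle inequality of \cite{darvas:low}.

For $p\geq 1$ let $d_p(\varphi,\varphi')=(\int|a|^p\,d\mu(\varphi,\varphi'))^{1/p}$, and let $W_p$
be the Wasserstein distance. Since $\nu$ is a coupling, we get the Hoffman--Wielandt type
inequality
\[
W_p\big(\mu(\varphi_0,\varphi_1),\,\mu(\varphi_0,\varphi_2)\big)\leq d_p(\varphi_1,\varphi_2),
\]
and likewise in the first argument. So $\mu$ extends continuously to the completion of
$(\cH,d_p)$, which is the finite energy class ${\mathcal E}^p$ by \cite{darvas:finite}. By
tightness, every closed polygon in ${\mathcal E}^p$ has the side lengths of a closed polygon in
$L^p(X)$.
}
\end{rem}

\begin{rem}
\label{rem_horn}
{\em
Suppose that $\omega$ is a multiple of the curvature of a line bundle $L$. A potential then
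defines Hermitian forms on the spaces $H^0(X,L^k)$. By \cite{berndtsson}, $\mu(\varphi,\varphi')$
is the limiting distribution of the normalized logarithms of the eigenvalues of one form relative
to the other. Hence, by \cite{klyachko}, the side lengths of a triangle are limits of spectral
distributions of three Hermitian matrices with sum zero. This is the limiting form of Horn's
inequalities.

Approximating $\nu$ by averages of point masses, we see that the same is true for every K\"ahler
class, and that the three matrices can be taken {\it diagonal}. This is strictly stronger. Let
$f(a)$ be the distance from $a$ to the odd integers. A sum of three odd integers is odd, so
$f(a)+f(b)+f(c)\geq 1$ when $a+b+c=0$. Every triangle in $\cH$ therefore satisfies
\[
\int f\,d\mu_1+\int f\,d\mu_2+\int f\,d\mu_3\geq 1.
\]
On the other hand, the reflections of $\R^2$ in three lines at mutual angles $\pi/3$ are symmetric
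matrices with sum zero and eigenvalues $\pm 1$. For them the left hand side is $0$.
}
\end{rem}

\begin{rem}
\label{rem_four}
{\em
Theorem \ref{thm_main} has no analogue for four potentials and all six lengths. If it had, any
four points of $(\cH,d_2)$ would embed isometrically in a Hilbert space. For $X=\C P^1$, the
potentials of the round metrics, normalized by $E=0$, form a totally geodesic hyperbolic
$3$--space. The vertices of a non-degenerate hyperbolic triangle and the midpoint of one side admit
no such embedding.
}
\end{rem}

\section{Rooftop envelopes and lengths}
\label{sec_rooftop}

We refer to \cite{gz} for the basic properties of the energy. It is increasing and satisfies
$E(v+c)=E(v)+c$ for constants $c$, so it is $1$--Lipschitz for the supremum norm. Along a smooth
path $v_s$ in $\cH$ one has $\frac{d}{ds}E(v_s)=\int_X\dot v_s\,\omega_{v_s}^n$. The following
result is the combination of the two formulas for the distance $d_1$ in \cite{darvas:finite}
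(Theorem 1 and Corollary 4.14).

\begin{thm}[Darvas]
\label{thm_darvas}
For $\varphi,\varphi'\in\cH$,
\[
\int_X|\dot\varphi_0|\,\omega_\varphi^n=E(\varphi)+E(\varphi')-2E\big(P(\varphi,\varphi')\big).
\]
\end{thm}

It follows that the length of a segment can be read off from rooftop envelopes.

\begin{lem}
\label{lem_two}
Let $\mu=\mu(\varphi,\varphi')$. Then $\int a\,d\mu(a)=E(\varphi')-E(\varphi)$, and for all
$\tau\in\R$,
\begin{equation}
\label{eq_two}
E\big(P(\varphi,\varphi'-\tau)\big)=E(\varphi)+\int\min(0,a-\tau)\,d\mu(a).
\end{equation}
In particular $\mu=-\frac{d^2}{d\tau^2}E\big(P(\varphi,\varphi'-\tau)\big)$ as distributions.
\end{lem}

\noindent
{\bf Proof.} The geodesic from $\varphi$ to $\varphi'-\tau$ is $\varphi_s-s\tau$. So Theorem
\ref{thm_darvas} gives
\[
\int|a-\tau|\,d\mu(a)=E(\varphi)+E(\varphi')-\tau-2E\big(P(\varphi,\varphi'-\tau)\big).
\]
For $\tau\ll 0$ the envelope is $\varphi$, and we obtain the formula for the mean. Substituting it
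back and using $2\min(0,b)=b-|b|$, we obtain (\ref{eq_two}).
\qed

Now fix $\varphi_0,\varphi_1,\varphi_2\in\cH$. For $t=(t_0,t_1,t_2)\in\R^3$, set
\[
P_t=P(\varphi_0-t_0,\,\varphi_1-t_1,\,\varphi_2-t_2),\qquad F(t)=E(P_t).
\]
The envelopes are not smooth, and we replace them by a smooth family of K\"ahler forms in the
class of $\omega$. The method is due to Berman \cite{berman}.

\begin{prop}
\label{prop_berman}
For $\beta>0$ and $t\in\R^3$, there is a unique $u=u_{\beta,t}\in\cH$ such that
\begin{equation}
\label{eq_MA}
\omega_u^n=\sum_{j=0}^2e^{\beta(u-\varphi_j+t_j)}\,\omega^n.
\end{equation}
It depends smoothly on $t$. For each $t$, $u_{\beta,t}\to P_t$ uniformly on $X$ as
$\beta\to\infty$.
\end{prop}

The proof is in the Appendix. We put $F_\beta(t)=E(u_{\beta,t})$, so that $F_\beta\to F$
pointwise.

\section{The proof of Theorem \ref{thm_main}}
\label{sec_proof}

Write $D_j=\partial/\partial t_j$. If (\ref{eq_main}) holds, then $\nu$ is given by the third
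derivative $-D_0D_1D_2F$. The main point is to show that this derivative is non-negative.

For a K\"ahler form $\Omega$ on $X$ and smooth functions $f,g$, define $\Delta f$ and $Q(f,g)$ by
\[
(\Delta f)\,\Omega^n=n\,dd^cf\wedge\Omega^{n-1},\qquad
Q(f,g)\,\Omega^n=n(n-1)\,dd^cf\wedge dd^cg\wedge\Omega^{n-2},
\]
with $Q=0$ if $n=1$. If $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $dd^cf$ relative to
$\Omega$, then
\begin{equation}
\label{eq_Q}
Q(f,f)=\sum_{a\neq b}\lambda_a\lambda_b\leq\Big(\sum_a\lambda_a\Big)^2=(\Delta f)^2.
\end{equation}
The symbol $\sum_{\rm cyc}$ will denote the sum over the three cyclic permutations of the indices
$0,1,2$.

\begin{lem}
\label{lem_gauge}
Let $h_0,h_1,h_2$ be smooth non-negative functions on $X$ with $h_0+h_1+h_2=1$. Then
\[
\int_Xh_0\,Q(h_1,h_2)\,\Omega^n\ \geq\ -\int_X\sum_{\rm cyc}h_1h_2\,(\Delta h_0)^2\,\Omega^n.
\]
\end{lem}

\noindent
{\bf Proof.} We may assume that $n\geq 2$. Let $A_j=dd^ch_j$, and consider the $1$--form
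\[
\theta=h_1\,d^ch_2-h_2\,d^ch_1.
\]
Its differential is $d\theta=\xi+\eta$, where $\xi=h_1A_2-h_2A_1$ is of type $(1,1)$ and
\[
\eta=dh_1\wedge d^ch_2-dh_2\wedge d^ch_1=-\ii\,\gamma+\ii\,\bar\gamma,\qquad
\gamma=\partial h_1\wedge\partial h_2.
\]
The forms $\Omega+\varepsilon\,d\theta$ all have the same volume, and the coefficient of
$\varepsilon^2$ gives $\int_X(d\theta)^2\wedge\Omega^{n-2}=0$. For reasons of type,
$\xi\wedge\eta\wedge\Omega^{n-2}=0$. Also,
\[
\eta^2=2\,\gamma\wedge\bar\gamma
=2\,(\ii\,\partial h_1\wedge\bar\partial h_1)\wedge(\ii\,\partial h_2\wedge\bar\partial h_2),
\]
so $\eta^2\wedge\Omega^{n-2}\geq 0$. Therefore
\begin{equation}
\label{eq_xi}
\int_X\xi^2\wedge\Omega^{n-2}\leq 0.
\end{equation}

Substituting $h_0=1-h_1-h_2$ and $A_0=-A_1-A_2$, we find the pointwise identity
\[
h_1h_2A_0^2+h_0h_2A_1^2+h_0h_1A_2^2=h_2A_1^2+h_1A_2^2-\xi^2.
\]
By Stokes' theorem, $\int_Xh_i\,A_j\wedge A_k\wedge\Omega^{n-2}$ is symmetric in $i,j,k$, and
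$\int_XA_1\wedge A_2\wedge\Omega^{n-2}=0$. Hence
\begin{align*}
\int_X(h_2A_1^2+h_1A_2^2)\wedge\Omega^{n-2}
&=\int_X(h_1+h_2)\,A_1\wedge A_2\wedge\Omega^{n-2}\\
&=-\int_Xh_0\,A_1\wedge A_2\wedge\Omega^{n-2}.
\end{align*}
Together with (\ref{eq_xi}), this gives
\[
\int_Xh_0\,Q(h_1,h_2)\,\Omega^n+\int_X\sum_{\rm cyc}h_1h_2\,Q(h_0,h_0)\,\Omega^n\geq 0.
\]
The lemma now follows from (\ref{eq_Q}), since the $h_j$ are non-negative.
\qed

We apply this to the family in Proposition \ref{prop_berman}. Fix $\beta$, let $u=u_{\beta,t}$ and
$\Omega=\omega_u$, and set
\[
h_j=-D_ju,\qquad
p_j=\frac{e^{\beta(t_j-\varphi_j)}}{\sum_{k=0}^2e^{\beta(t_k-\varphi_k)}}.
\]
Thus $0<p_j<1$ and $p_0+p_1+p_2=1$.

\begin{lem}
\label{lem_third}
We have $\Delta h_j=\beta(h_j-p_j)$, $h_j>0$, and $h_0+h_1+h_2=1$. Moreover,
\begin{equation}
\label{eq_third}
-D_0D_1D_2F_\beta=\int_Xh_0\,Q(h_1,h_2)\,\Omega^n
+\beta^2\int_X\Big(\sum_{\rm cyc}p_0h_1h_2-h_0h_1h_2\Big)\Omega^n.
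\end{equation}
\end{lem}

\noindent
{\bf Proof.} By (\ref{eq_MA}), $p_j\Omega^n=e^{\beta(u-\varphi_j+t_j)}\omega^n$. Differentiating,
and then summing over $j$, we get
\begin{equation}
\label{eq_rules}
D_k(p_j\Omega^n)=\beta(\delta_{jk}-h_k)\,p_j\Omega^n,\qquad
D_k(\Omega^n)=\beta(p_k-h_k)\,\Omega^n.
\end{equation}
Since $D_k\Omega=-dd^ch_k$, the second formula says that $\Delta h_k=\beta(h_k-p_k)$. At a minimum
point of $h_k$ we have $h_k\geq p_k>0$. The function $h_0+h_1+h_2-1$ is killed by $\Delta-\beta$,
so it vanishes.

Next, $-D_0F_\beta=\int_Xh_0\,\Omega^n=\int_Xp_0\,\Omega^n$, because
$\int_X\Delta h_0\,\Omega^n=0$. By (\ref{eq_rules}),
$-D_1D_0F_\beta=-\beta\int_Xh_1p_0\,\Omega^n$. With $w=D_2h_1$, one more derivative gives
\begin{equation}
\label{eq_w}
-D_2D_1D_0F_\beta=\beta^2\int_Xp_0h_1h_2\,\Omega^n-\beta\int_Xw\,p_0\,\Omega^n.
\end{equation}
To eliminate $w$, apply $D_2$ to the equation
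$n\,dd^ch_1\wedge\Omega^{n-1}=\beta h_1\Omega^n-\beta p_1\Omega^n$. Using (\ref{eq_rules}), we
obtain
\[
\Delta w-Q(h_1,h_2)=\beta w+\beta^2h_1(p_2-h_2)+\beta^2h_2p_1.
\]
Since $-\beta p_0=(\Delta-\beta)h_0$ and $\Delta$ is self-adjoint for $\Omega^n$,
\begin{align*}
-\beta\int_Xw\,p_0\,\Omega^n&=\int_Xh_0\,(\Delta-\beta)w\;\Omega^n\\
&=\int_Xh_0\Big(Q(h_1,h_2)+\beta^2(p_2h_1+p_1h_2-h_1h_2)\Big)\Omega^n.
\end{align*}
Inserting this in (\ref{eq_w}) proves (\ref{eq_third}).
\qed

\begin{prop}
\label{prop_positive}
For all $\beta>0$ and $t\in\R^3$,
\[
-D_0D_1D_2F_\beta\ \geq\ \beta^2\int_X\sum_{\rm cyc}p_0(1-p_0)\,h_1h_2\,\Omega^n\ >\ 0.
\]
\end{prop}

\noindent
{\bf Proof.} Since $\sum_jh_j=\sum_jp_j=1$, we have
\[
\beta^{-2}\sum_{\rm cyc}h_1h_2(\Delta h_0)^2=\sum_{\rm cyc}h_1h_2(h_0-p_0)^2
=\sum_{\rm cyc}p_0^2\,h_1h_2-h_0h_1h_2.
\]
Now estimate the first integral in (\ref{eq_third}) by Lemma \ref{lem_gauge}. The terms
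$h_0h_1h_2$ cancel, and what remains is the stated bound.
\qed

\noindent
{\bf Proof of Theorem \ref{thm_main}.} The functions $F_\beta$ are uniformly Lipschitz, because
$-D_jF_\beta=\int_Xp_j\,\Omega^n\in[0,1]$. So they converge to $F$ locally uniformly, and
Proposition \ref{prop_positive} shows that $-D_0D_1D_2F\geq 0$ as a distribution. Since $F$ is
Lipschitz and $F(t_0+c,t_1+c,t_2+c)=F(t)-c$, we can write
\[
-D_0F(t)=S(t_1-t_0,\,t_2-t_0)
\]
for a bounded measurable function $S(s_1,s_2)$. The distribution
$\nu=\partial^2S/\partial s_1\partial s_2$ is non-negative, so it is a measure on $\R^2$.

Choose $R>\max_{i,j}\|\varphi_i-\varphi_j\|_\infty$. If $t_k<t_j-R$ for some $j$, then
$\varphi_k-t_k>\varphi_j-t_j$, so the $k$'th function can be omitted from $P_t$, and $F$ is locally
independent of $t_k$. This has three consequences:

1) $\nu$ is supported in $[-R,R]^2$, and in particular it is finite;

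2) $S=0$ where $s_1>R$ or $s_2>R$;

3) $F(t)=E(\varphi_0)-t_0$ where $t_0>\max(t_1,t_2)+R$, so $S=1$ where $s_1,s_2<-R$.

\noindent
Let $S'(s_1,s_2)=\nu\{x_1>s_1,\,x_2>s_2\}$. The mixed derivative of $S-S'$ is zero, so
$\partial(S-S')/\partial s_2$ is independent of $s_1$. It vanishes for $s_1>R$, hence everywhere.
Thus $S-S'$ is independent of $s_2$, and it vanishes for $s_2>R$. So $S=S'$ almost everywhere, and
by 3), $\nu$ is a probability measure.

Let $F'(t)$ be the right hand side of (\ref{eq_main}). Then $-D_0F'(t)=S'(t_1-t_0,t_2-t_0)$ almost
everywhere, so $F-F'$ is independent of $t_0$. By 1) and 3) it vanishes for large $t_0$. This
proves (\ref{eq_main}). The same computation recovers $\nu$ from $F'$, so $\nu$ is unique.

Finally, let $\{i,j,k\}=\{0,1,2\}$. Take $t_i=0$, $t_j=\tau$, and $t_k\ll 0$ in (\ref{eq_main}).
We get
\[
E\big(P(\varphi_i,\varphi_j-\tau)\big)
=E(\varphi_0)+\int x_i\,d\nu+\int\min(0,\,x_j-x_i-\tau)\,d\nu.
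\]
Differentiating twice in $\tau$ and using Lemma \ref{lem_two}, we conclude that
$\mu(\varphi_i,\varphi_j)=(x_j-x_i)_*\nu$.
\qed

\begin{rem}
{\em
For positive definite Hermitian matrices $H_0,H_1,H_2$, the counterpart of $-F$ is
$\log\det H$, where $H=\sum_je^{t_j}H_j$. Speyer \cite{speyer} used this determinant to connect
the multiplicative Horn problem with hives. Its third mixed derivative is
$2\,{\rm Re}\,{\rm tr}(q_0q_1q_2)$, where $q_j=e^{t_j}H^{-1/2}H_jH^{-1/2}$. This is negative when
the $H_j$ are close to the projections onto the three lines in Remark \ref{rem_horn}. So
Proposition \ref{prop_positive} fails for general triples of matrices.
}
\end{rem}

\section{The proof of Theorem \ref{thm_converse}}
\label{sec_converse}

A small polygon in $\cH$ is close to a polygon in a tangent space. We will find base points at
which polygons of a fixed size behave like small ones. For ample line bundles, Reboulet and Witt
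Nystr\"om \cite{rwn} constructed exactly flat cones in the space of positive metrics. What follows
is an elementary approximate version that needs no line bundle.

We assume that a real form is given and make all choices $\sigma$--invariant. If there is none,
the references to $\sigma$ should be ignored. For $\psi\in\cH$ and $0\leq k\leq n$, set
\[
m_k(\psi,y)=\int_{\{\psi>y\}}\omega_\psi^k\wedge\omega^{n-k}.
\]
This is a non-increasing function of $y$ with values in $[0,1]$.

\begin{lem}
\label{lem_neck}
There are $\psi_R\in\cH^\sigma$, $R=1,2,\ldots$, such that as $R\to\infty$,
\[
m_0(\psi_R,0)\to 1,\qquad m_n(\psi_R,0)\to 0,\qquad
m_k(\psi_R,0)-m_k(\psi_R,R)\to 0\quad\mbox{for all }k.
\]
\end{lem}

\noindent
{\bf Proof.} By Green's formula, there is a constant $C_0$ with $\int_X(-v)\,\omega^n\leq C_0$ for
all $v\in\cH$ with $\sup v=0$. Put $N=R^2+R$ and $A=2N(C_0+n(N+1))$.

There is $\rho\in\cH^\sigma$ with $\sup\rho=0$ and $\inf\rho<-A$. Indeed, in a small coordinate
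ball take $c\,\kappa(z)\log(|z|^2+\delta)$, where $\kappa\geq 0$ is a cut-off function equal to $1$
near $z=0$. For small $c>0$ this lies in $\cH$ for all small $\delta>0$. Now average over $\sigma$
and take $\delta$ small enough.

Choose a smooth positive $\sigma$--invariant probability measure that gives mass at most $1/(2N)$
to the set $\{\rho\geq-A\}$. By Yau's theorem \cite{yau}, it equals $\omega_\psi^n$ for a unique
$\psi\in\cH$ with $\sup\psi=0$. By uniqueness, $\psi$ is $\sigma$--invariant.

Let $v=g(\psi)$, where $g$ is smooth and convex, $0\leq g'\leq 1$, $g(y)=y$ for $y\geq-N$, and
$g\geq-N-1$. Then $v\in\cH$ and $-N-1\leq v\leq 0$. With
$\Theta=\sum_{k=0}^{n-1}\omega_v^k\wedge\omega^{n-1-k}$, integration by parts gives
\[
\int_X(-\rho)(\omega_v^n-\omega^n)=\int_X(-v)\,dd^c\rho\wedge\Theta
\leq\int_X(-v)\,\omega_\rho\wedge\Theta\leq n(N+1).
\]
Hence $\omega_v^n$ gives mass at most $1/(2N)$ to $\{\rho<-A\}$. Since $v=\psi$ on the open set
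$\{\psi>-N\}$, it follows that $m_n(\psi,y)\leq 1/N$ for $y\geq-N$. Also
$m_0(\psi,y)\geq 1-C_0/R$ for $y\leq-R$.

Divide $[-N,-R]$ into $R$ intervals of length $R$. On one of them, say $[y_0,y_0+R]$, the function
$\sum_km_k(\psi,\cdot)$ decreases by at most $(n+1)/R$. Take $\psi_R=\psi-y_0$.
\qed

Fix a smooth function $\chi$ on $\R$ with $\chi'=0$ on $(-\infty,0]$, $\chi'=1$ on $[1,\infty)$,
and $\chi''>0$ on $(0,1)$. Our base points are
\[
\phi_R=R\,\chi(\psi_R/R).
\]
Writing $\psi=\psi_R$ and evaluating the derivatives of $\chi$ at $\psi/R$, we have
\begin{equation}
\label{eq_base}
\omega_{\phi_R}=(1-\chi')\,\omega+\chi'\,\omega_\psi
+\frac{\chi''}{R}\,\ii\,\partial\psi\wedge\bar\partial\psi,
\end{equation}
so $\phi_R\in\cH^\sigma$. Let $\lambda_R=(\psi_R/R)_*\,\omega_{\phi_R}^n$.

\begin{lem}
\label{lem_atoms}
A subsequence of $\lambda_R$ converges weakly to a probability measure $\lambda$ on $[0,1]$ that
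has no atoms.
\end{lem}

\noindent
{\bf Proof.} Pass to a subsequence along which each $m_k(\psi_R,0)$ has a limit $m_k$. Then
$m_0=1$, $m_n=0$, and $m_k(\psi_R,Ry)\to m_k$ for all $y\in[0,1]$. By Sard's theorem, for almost
every $y\in(0,1)$ the number $Ry$ is a regular value of $\psi_R$ for all $R$. Fix such a $y$, and
let $s=\chi'(y)$. The form $d^c(\phi_R-s\psi_R)$ vanishes at every point of $\{\psi_R=Ry\}$, so
Stokes' theorem gives
\[
\lambda_R\big((y,\infty)\big)=\int_{\{\psi_R>Ry\}}\omega_{s\psi_R}^n
=\sum_{k=0}^n\binom nk s^k(1-s)^{n-k}\,m_k(\psi_R,Ry).
\]
This converges to $M(\chi'(y))$, where $M(s)=\sum_k\binom nk s^k(1-s)^{n-k}m_k$. The function
$M\circ\chi'$ is continuous, and it is non-increasing because it is an almost everywhere limit of
non-increasing functions. It equals $1$ at $0$ and $0$ at $1$. The lemma follows.
\qed

\noindent
{\bf Proof of Theorem \ref{thm_converse}.} Since $\lambda$ has no atoms, $\nu=x_*\lambda$ for a
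bounded measurable map $x=(x_1,\ldots,x_l):[0,1]\to\R^l$. We can approximate $x$ in $L^1(\lambda)$
by smooth maps with compact support in $(0,1)$. By a diagonal argument, we may assume that $x$ is
itself such a map. Set
\[
f_j=x_j(\psi_R/R),\qquad\varphi_j=\phi_R+f_j.
\]
These functions are $\sigma$--invariant, the $f_j$ are bounded independently of $R$, and
\[
dd^cf_j=\frac{x_j'}{R}\,(\omega_\psi-\omega)
+\frac{x_j''}{R^2}\,\ii\,\partial\psi\wedge\bar\partial\psi.
\]
On the support of $x$, the functions $\chi'$, $1-\chi'$, and $\chi''$ are bounded below by a
positive constant. Comparing with (\ref{eq_base}), we find a constant $C$, independent of $R$,
such that
\begin{equation}
\label{eq_small}
-\frac CR\,\omega_{\phi_R}\leq dd^cf_j\leq\frac CR\,\omega_{\phi_R}.
\end{equation}
In particular $\varphi_j\in\cH^\sigma$ for large $R$.

Fix $i,j$, let $f=f_j-f_i$, and let $\zeta$ be the initial velocity of the geodesic from
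$\varphi_i$ to $\varphi_j$. The geodesic is convex in $s$, so $\zeta\leq f$. By (\ref{eq_small}),
$\omega_{\varphi_i+sf}^n=(1+O(1/R))\,\omega_{\phi_R}^n$ uniformly for $0\leq s\leq 1$. Using the
formula for the mean in Lemma \ref{lem_two}, we get
\begin{align*}
\int_X|f-\zeta|\,\omega_{\varphi_i}^n
&=\int_Xf\,\omega_{\varphi_i}^n-\big(E(\varphi_j)-E(\varphi_i)\big)\\
&=\int_0^1\!\!\int_Xf\,\big(\omega_{\varphi_i}^n-\omega_{\varphi_i+sf}^n\big)\,ds=O(1/R).
\end{align*}
So $\mu(\varphi_i,\varphi_j)=\zeta_*\omega_{\varphi_i}^n$ has the same weak limit as
$f_*\omega_{\phi_R}^n=(x_j-x_i)_*\lambda_R$. By Lemma \ref{lem_atoms}, this limit is
$(x_j-x_i)_*\lambda$, which is the required projection of $\nu$.
\qed

\section{Appendix: the zero temperature limit}
\label{sec_appendix}

We prove Proposition \ref{prop_berman}. The argument is that of \cite{berman}, applied to the
minimum of three smooth functions.

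\subsection{Existence and smoothness}

Equation (\ref{eq_MA}) has the form $\omega_u^n=e^{\beta u+g_t}\omega^n$, where $\beta>0$ and
$g_t=\log\sum_je^{\beta(t_j-\varphi_j)}$ is smooth on $X\times\R^3$. By the theorem of Aubin
\cite{aubin} and Yau \cite{yau}, it has a unique solution in $\cH$. The linearization of
$u\mapsto\log(\omega_u^n/\omega^n)-\beta u$ is $\Delta-\beta$, which is an isomorphism from
$C^{k+2,\alpha}(X)$ to $C^{k,\alpha}(X)$ for every $k\geq 0$ and $0<\alpha<1$. By the implicit
function theorem, $u$ is smooth on $X\times\R^3$.

\subsection{Convergence}

Fix $t$, and let $f=\min_j(\varphi_j-t_j)$. Choose $C$ with $\omega_{\varphi_j}^n\leq C\omega^n$ for
all $j$. At a maximum point of $u-\varphi_j$ we have $\omega_u\leq\omega_{\varphi_j}$, so
(\ref{eq_MA}) gives $e^{\beta(u-\varphi_j+t_j)}\leq C$ there, and hence everywhere. Thus
$u-\beta^{-1}\log C\leq f$, and by the definition of the envelope,
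\[
u\leq P_t+\beta^{-1}\log C.
\]

For the lower bound, let $\varepsilon>0$. Every $\omega$--plurisubharmonic function on $X$ is the
limit of a decreasing sequence in $\cH$ (see \cite{bk} and \cite{gz}). Let $v_k$ decrease to $P_t$.
The compact sets $\{v_k\geq f+\varepsilon\}$ decrease and have empty intersection, so one of them
is empty. The corresponding $v=v_k-\varepsilon\in\cH$ satisfies $P_t-\varepsilon\leq v\leq f$.
Choose $c>0$ with $\omega_v^n\geq c\,\omega^n$. At a minimum point of $u-v$ we have
$\omega_u\geq\omega_v$, so
\[
c\leq 3e^{\beta(u-f)}\leq 3e^{\beta(u-v)}
\]
at that point. Therefore $u\geq P_t-\varepsilon+\beta^{-1}\log(c/3)$ on $X$. Since $c$ does not
depend on $\beta$, the two bounds show that $u\to P_t$ uniformly.
\qed

\end{document}
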